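\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Prism}{\mathbf{\Delta}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\site}{(\mathcal{O}_K)_{\Prism}}
\newcommand{\psite}{(\mathcal{O}_K)_{\Prism}^{\mathrm{perf}}}
\newcommand{\BB}{\mathbb{B}_{\mathrm{dR}}^{+}}
\newcommand{\Bbar}{\overline{\mathbb{B}}}
\newcommand{\BdR}{B_{\mathrm{dR}}^{+}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
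\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ue}{\underline{e}}
\newcommand{\uw}{\underline{w}}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}

\title{A short proof of full faithfulness for de Rham prismatic crystals over $\mathcal{O}_K$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu proved that de Rham prismatic crystals over $\OK$ embed fully faithfully into nearly de Rham $\BdR$-representations of $G_K$. We give a short proof, valid for every prime $p$, in which all computations with crystals take place modulo the Hodge--Tate ideal. One change of basis identifies the classical Sen operator of a Hodge--Tate crystal. A formal lemma on torsors then gives the de Rham case.
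\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Crystals on the prismatic site of Bhatt and Scholze \cite{BS22} are a geometric source of $p$-adic Galois representations. Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field. Its absolute Galois group $G_K$ acts on Fontaine's prism $\Ainf\in\site$, and therefore on the value of any crystal at $\Ainf$. We consider two rings of coefficients:
\[
\BB(A,I)=A[1/p]^{\wedge}_I,\qquad \Bbar(A,I)=(A/I)[1/p].
\]

\begin{defi}\label{def:crystal}
Let $\mathbb{A}\in\{\BB,\Bbar\}$. An \emph{$\mathbb{A}$-crystal} $\cM$ assigns functorially to each $(A,I)\in\site$ a finite projective $\mathbb{A}(A)$-module $\cM(A)$, in such a way that every map of prisms $A\to B$ induces an isomorphism $\cM(A)\otimes_{\mathbb{A}(A)}\mathbb{A}(B)\cong\cM(B)$. These form a category $\Vect(\site,\mathbb{A})$. We speak of \emph{de Rham crystals} if $\mathbb{A}=\BB$, and of (rational) \emph{Hodge--Tate crystals} if $\mathbb{A}=\Bbar$. The same definition applies to the site $\psite$ of perfect prisms.
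\end{defi}

Fix a uniformizer $\pi$ with Eisenstein polynomial $E$, put $\beta=E'(\pi)$, and let $C$ be the completion of $\overline K$. Min and Wang \cite{MW21} described a Hodge--Tate crystal by a single matrix; see also Bhatt--Lurie \cite{BL22a,BL22b}. Gao \cite{Gao22} related this matrix to the Sen operator by developing Sen theory over a Kummer tower. He deduced that Hodge--Tate crystals correspond to the \emph{nearly Hodge--Tate} $C$-representations, those with all Sen weights in $\mathbb{Z}+\beta^{-1}\mathfrak{m}_{\overline K}$. Liu then took up the de Rham case.

\begin{notation}
$\Rep^{\mathrm{fp}}_{\BdR}(G_K)$ denotes the category of finite projective $\BdR$-modules $W$ with a continuous semilinear action of $G_K$. We call $W$ \emph{nearly de Rham} if $W\otimes_{\BdR}C$ is nearly Hodge--Tate. Such objects form the full subcategory $\Rep^{\mathrm{fp,ndR}}_{\BdR}(G_K)$.
\end{notation}

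Our purpose is to reprove the main theorem of \cite{Liu22}, where $p$ is assumed odd.

\begin{theorem}[Liu]\label{thm:main}
Let $V$ be restriction to perfect prisms and let $T$ be evaluation at $\Ainf$. Then $V$ is fully faithful, $T$ is an equivalence, and $T\circ V$ takes nearly de Rham values. Thus there is a commutative diagram
\[
\xymatrix{
\Vect(\site,\BB)\ar[r]^-{V}\ar[d] & \Vect(\psite,\BB)\ar[d]^{T}\\
\Rep^{\mathrm{fp,ndR}}_{\BdR}(G_K)\ar@{^{(}->}[r] & \Rep^{\mathrm{fp}}_{\BdR}(G_K)
}
\]
whose left vertical arrow is fully faithful.
\end{theorem}

Liu's proof computes stratifications over $\BB$ and decompletes $\BdR$-representations along the Kummer tower by means of locally analytic vectors. It also uses Gao's theorem and a transcendence result of Du and Tong Liu. Gao, Min and Wang \cite{GMW22,GMW24} classify de Rham crystals by log connections, which they compare with a Sen--Fontaine theory over the Kummer tower. A third proof \cite{Liu24} constructs a Sen operator on thickenings of the Hodge--Tate stack. It builds on the work of Ansch\"utz, Heuer and Le Bras \cite{AHLB22}, who treat the Hodge--Tate case through the Galois cohomology of a period ring $B_{\mathrm{en}}$. The papers \cite{GMW22,GMW24,Liu24} also prove that the left vertical arrow is essentially surjective. That statement is not part of Theorem~\ref{thm:main} and is not reproved here.

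Here is the plan of our proof. Full faithfulness amounts to the bijectivity of
\begin{equation}\label{eq:ev}
\Gamma(\cM)\longrightarrow \cM(\Ainf)^{G_K},
\end{equation}
where $\Gamma$ denotes global sections on $\site$. We obtain it in two steps.
\begin{itemize}
\item For a Hodge--Tate crystal, an element $g\in G_K$ near $1$ acts in a suitable basis by the matrix $(\chi(g)g(z)/z)^{\Theta}$. Here $\chi$ is the cyclotomic character, $\Theta$ is a matrix over $K$, and $z\in C^\times$. After dividing $z$ by a nearby element of $\overline K$, we can change the basis by $z^{-\Theta}$, and the action becomes $\chi(g)^{\Theta}$. So $\Theta$ is the Sen operator. This gives the condition on the weights, and shows that both sides of \eqref{eq:ev} equal $\ker\Theta$.
\item For a de Rham crystal $\cM$, the lifts of a section of $\cM/I^n$ to $\cM/I^{n+1}$ form a torsor under a Hodge--Tate crystal. Such a torsor is an affine hyperplane in another Hodge--Tate crystal. The first step therefore applies to it, and \eqref{eq:ev} follows by induction.
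\end{itemize}
In particular, we never describe $\BB$ on self-products of the Breuil--Kisin prism. Connections, locally analytic vectors and computations of higher cohomology are not needed either. We quote only foundational facts on prisms and perfectoid rings, the equality $C^{G_K}=K$, the existence of the classical Sen operator, and v-descent. The last is used only for $T$, where our argument is the standard one (compare \cite{Liu22,GMW22}). Everything we need about Hodge--Tate crystals is proved below.

\begin{remark}
Several ingredients have earlier sources.
\begin{itemize}
\item The statement of Lemma~\ref{lem:pd} is found in \cite{Tian21,MW21} and, in stacky form, in \cite[Example 9.6]{BL22b}. Our proof adapts the calculation behind the isomorphism $W[F]\cong\mathbb{G}_a^{\sharp}$ of Drinfeld and Bhatt--Lurie \cite[\S3.4]{BL22a}. The divisibility of $\varphi^m(X_i)$ by $E$ occurs in \cite[\S5.2]{ALB19}. Proposition~\ref{prop:strat} is due to Min and Wang \cite{MW21}.
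\item The statements of Theorem~\ref{thm:sen} and Corollary~\ref{cor:HT} are known \cite{Gao22,GMW23,AHLB22}. The identity \eqref{eq:coboundary} appears in \cite[\S3]{AHLB22}, the work closest to our first step. Approximating a period by algebraic elements is a device familiar from \cite[\S4]{BC16}.
\item D\'evissage in $n$ goes back to \cite{Fon04} and is used in all the proofs above. Lemma~\ref{lem:torsor} is a form of the standard fact that a fully faithful exact functor is injective on $\mathrm{Ext}^1$.
\end{itemize}
The simplification consists in proving Theorem~\ref{thm:sen} by a single change of basis, and in running the d\'evissage on the crystals themselves with only degree zero information as input.
\end{remark}

\textbf{Outline.} Section 2 attaches the matrix $\Theta$ to a Hodge--Tate crystal. Section 3 identifies it with the Sen operator. Section 4 proves Theorem~\ref{thm:main}.

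\vspace{0.2cm}
\textbf{Notations and conventions.} The prime $p$ is arbitrary, and $k$ is the residue field of $K$. Objects of $\site$ are bounded prisms $(A,I)$ with a map $\OK\to A/I$. We often omit $I$, and we write arrows in the direction of ring maps. For a functor $\mathcal F$ on these prisms, $\Gamma(\mathcal F)=\varprojlim_A\mathcal F(A)$, and $f_*$ denotes the map induced by a morphism $f$.

The Breuil--Kisin prism is $(\fS,(E))=(W(k)[[u]],(E(u)))$, with $\delta(u)=0$. We write $\theta$ for Fontaine's maps $\Ainf\to\mathcal O_C$ and $\BdR\to C$. A compatible system $\pi^\flat$ of $p$-power roots of $\pi$ defines a map of prisms $\iota\colon\fS\to\Ainf$, $u\mapsto[\pi^\flat]$. Both $\xi=\iota(E)$ and Fontaine's element $t=\log[\varepsilon]$ are uniformizers of $\BdR$, and $g(t)=\chi(g)t$. Bases are row vectors, and $X^{[n]}=X^n/n!$.

\section{Hodge--Tate prismatic crystals}

\subsection{Graded pieces of de Rham crystals}\label{sec:graded}
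For a de Rham crystal $\cM$ and $n\ge0$, put
\[
\cM_n(A)=\cM(A)/I^n\cM(A),\qquad \gr^n\cM(A)=I^n\cM(A)/I^{n+1}\cM(A).
\]
Since $\cM(A)$ is finite projective, we have $\cM=\varprojlim_n\cM_n$ and $\gr^n\cM(A)=\cM_1(A)\otimes_{A/I}I^n/I^{n+1}$. The ideal $I$ is invertible, and $I\otimes_AB\cong J$ for every map of prisms $(A,I)\to(B,J)$ \cite[Lemma 3.5]{BS22}. Hence $\gr^n\cM$ is a Hodge--Tate crystal.

\begin{remark}\label{rem:sheaf}
Crystals are automatically sheaves for the flat topology, so Definition~\ref{def:crystal} agrees with the one in \cite{Liu22}. Indeed, $A\mapsto A/I$ is a sheaf \cite[Corollary 3.12]{BS22}. The exact sequence expressing this for a cover of $A$ stays exact after inverting $p$ and tensoring with a projective $\Bbar(A)$-module. This handles Hodge--Tate crystals, and de Rham crystals follow by taking extensions and an inverse limit. The same argument works on $\psite$.
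\end{remark}

\subsection{Self-products of the Breuil--Kisin prism}
The prism $\fS$ covers the final object of the topos of $\site$ \cite[Example 2.6]{BS23}. Let $\fS^n$ be the coproduct of $n+1$ copies of $\fS$, with structure maps $q_0,\dots,q_n$. Put $u_i=q_i(u)$, and view $\fS^n$ as an $\fS$-algebra through $q_0$. By \cite[Proposition 3.13]{BS22}, $\fS^n$ is the prismatic envelope obtained by adjoining the elements $X_i=(u_i-u)/E$, and it is $(p,E)$-completely flat over $\fS$. Explicitly, it is the $(p,E)$-completion of
\[
Q=\fS\{X_1,\dots,X_n\}_\delta\big/\big(\delta(u_1),\dots,\delta(u_n)\big)_\delta,\qquad u_i=u+EX_i,
\]
the quotient of a free $\delta$-algebra by a $\delta$-ideal. Thus $D_n=\fS^n/E$ is the $p$-adic completion of $Q/E$, and it is $p$-torsion free.

\begin{lemma}\label{lem:pd}
$D_n$ is the $p$-adic completion of the divided power polynomial algebra over $\OK$ in $X_1,\dots,X_n$.
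\end{lemma}

\begin{proof}
Let $R$ be the image of $Q/E$ in $(Q/E)[1/p]$. Since $D_n$ is $p$-torsion free, the map $Q/E\to D_n$ factors through $R$. So $D_n$ is also the completion of $R$.

After inverting $p$, the free $\delta$-algebra becomes the polynomial ring over $\fS[1/p]$ in the $\varphi^m(X_i)$, $m\ge0$. The $\delta$-ideal becomes the ideal generated by the $\varphi^m(u_i)-u_i^{p^m}$, $m\geq1$, and
\[
\varphi^m(u_i)-u_i^{p^m}\equiv\varphi^m(E)\,\varphi^m(X_i)\pmod E.
\]
As $E$ is Eisenstein, the image of $\varphi^m(E)$ in $\OK$ is $p$ times a unit for $m\ge1$. Hence $(Q/E)[1/p]=K[X_1,\dots,X_n]$, and $\varphi^m(X_i)$ vanishes in this ring for $m\ge1$.

The $\OK$-algebra $R$ is generated by the images $x_{i,m}$ of the $\delta^m(X_i)$. The element $\varphi(\delta^mX_i)$ is a polynomial without constant term in the $\varphi^j(X_i)$, $j\geq1$, so its image is zero. In other words $x_{i,m}^p+px_{i,m+1}=0$, and therefore
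\[
x_{i,m}=\pm X_i^{p^m}\big/p^{1+p+\dots+p^{m-1}}\in\mathbb{Z}_p^\times\cdot X_i^{[p^m]}.
\]
If $N=\sum a_mp^m$ in base $p$, then $v_p(N!)=\sum a_mv_p(p^m!)$, so $\prod_m x_{i,m}^{a_m}$ is a unit multiple of $X_i^{[N]}$. Thus $R$ is the divided power polynomial algebra.
\end{proof}

Consequently $D_n[1/p]$ is the subring of $K[[X_1,\dots,X_n]]$ consisting of the series $\sum_J a_JX^{[J]}$ with $a_J\to0$, and each coefficient $a_J$ is a continuous function on $D_n[1/p]$.

\subsection{Stratification of Hodge--Tate crystals}
Let $\cN$ be a Hodge--Tate crystal, and let $\ue=(e_1,\dots,e_d)$ be a basis of the $K$-vector space $\cN(\fS)$. Both $q_{0*}\ue$ and $q_{1*}\ue$ are bases of $\cN(\fS^1)$. Writing $X=X_1$, we get
\[
q_{1*}\ue=q_{0*}\ue\cdot U(X),\qquad U(X)=\sum_{n\ge0}A_nX^{[n]}\in\GL_d(D_1[1/p]),
\]
where $A_n\in M_d(K)$ and $A_n\to0$.

Let $f_0,f_1\colon\fS\to(A,I)$ be two maps in $\site$, with $A/I$ $p$-torsion free. They induce a map $\fS^1\to A$. Let $x\in A/I$ be the image of $X$, that is, the class of $(f_1(u)-f_0(u))/f_0(E)$. Functoriality and Taylor's formula give
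\begin{equation}\label{eq:transport}
f_{1*}\ue=f_{0*}\ue\cdot U(x),\qquad f_1(E)/f_0(E)\equiv1+\beta x\pmod I.
\end{equation}

\begin{prop}\label{prop:strat}
Put $\Theta=A_1/\beta\in M_d(K)$.
\begin{enumerate}
\item $U(X)=\sum_{n\ge0}\binom{\Theta}{n}(\beta X)^n$.
\item The eigenvalues of $\Theta$ lie in $\mathbb{Z}+\beta^{-1}\mathfrak{m}_{\overline K}$.
\item Evaluation at $\fS$ identifies $\Gamma(\cN)$ with $\{\ue v: v\in K^d,\ \Theta v=0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply \eqref{eq:transport} to the pairs $(q_0,q_1)$, $(q_1,q_2)$ and $(q_0,q_2)$ of maps to $\fS^2$. We obtain the identity
\[
U(X_2)=U(X_1)\,U\Big(\frac{X_2-X_1}{1+\beta X_1}\Big)
\]
of matrices over $K[[X_1,X_2]]$. Its constant term gives $A_0=1$, since $A_0$ is invertible. Differentiating in $X_2$ and setting $X_1=X_2=X$ gives $(1+\beta X)U'(X)=U(X)\beta\Theta$. So $A_{n+1}=A_n\beta(\Theta-n)$, and
\[
A_n=\prod_{i=0}^{n-1}\beta(\Theta-i).
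\]
This is (1). If $\lambda$ is an eigenvalue of $\Theta$, then $\prod_{i<n}\beta(\lambda-i)\to0$. Some factor must have absolute value less than $1$, which is (2).

Finally, $\cN$ is a sheaf and $\fS$ covers the final object, so $\Gamma(\cN)$ is the equalizer of the $K$-linear maps $q_{0*},q_{1*}\colon\cN(\fS)\to\cN(\fS^1)$. It consists of the $\ue v$ with $U(X)v=v$. By (1), this condition is equivalent to $\Theta v=0$.
\end{proof}

\section{The Sen operator and Galois invariants}

We use two classical results. The first is Tate's theorem that $C^{G_K}=K$ \cite{Tat67}. The second is Sen's construction \cite{Sen80}. Every finite-dimensional continuous semilinear $C$-representation $W$ of $G_K$ carries a $C$-linear endomorphism $\Theta_W$, unchanged when $K$ is replaced by a finite extension, such that
\begin{equation}\label{eq:sen}
\Theta_W(w)=\lim_{\chi(g)\to1}\frac{g(w)-w}{\log\chi(g)}
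\end{equation}
whenever $w$ is fixed by $\ker\chi$ and its orbit spans a finite-dimensional $K$-vector space. The Sen weights of $W$ are the eigenvalues of $\Theta_W$.

Keep $\cN$, $\ue$ and $\Theta$ as above. Put $W=\cN(\Ainf)$, and write $\ue$ also for its $C$-basis $\iota_*\ue$.

\begin{theorem}\label{thm:sen}
The action of $G_K$ on $W$ is continuous, and the matrix of $\Theta_W$ in the basis $\ue$ is $\Theta$.
\end{theorem}

\begin{proof}
For $g\in G_K$, apply \eqref{eq:transport} to the pair $(\iota,g\circ\iota)$. This gives an element $x_g\in\mathcal O_C$ with
\begin{equation}\label{eq:action}
g(\ue)=\ue\cdot U(x_g),\qquad 1+\beta x_g=\theta(g(\xi)/\xi).
\end{equation}
Put $z=\theta(\xi/t)\in C^\times$. Since $g(t)=\chi(g)t$, we have
\begin{equation}\label{eq:coboundary}
1+\beta x_g=\chi(g)\,g(z)/z.
\end{equation}

Choose $r>0$ with $r\max(1,\|\Theta\|)<|p|^{1/(p-1)}$, and let $H$ be the multiplicative group $\{a\in C:|a-1|\le r\}$. The formula
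\[
a^{\Theta}=\exp(\Theta\log a)=\sum_{n\ge0}\binom{\Theta}{n}(a-1)^n
\]
defines a continuous homomorphism $H\to\GL_d(C)$. It commutes with $G_K$, because $\Theta$ has entries in $K$.

As $\overline K$ is dense in $C$, there is $z_0\in\overline K^\times$ with $y=z/z_0\in H$. Choose a finite extension $K'$ of $K(z_0)$ with $\chi(G_{K'})\subset H$. For $g\in G_{K'}$ we have $g(z)/z=g(y)/y$, so Proposition~\ref{prop:strat}(1) and \eqref{eq:coboundary} give
\[
U(x_g)=\chi(g)^{\Theta}\,g(y)^{\Theta}\,y^{-\Theta}.
\]
Therefore the basis $\uw=\ue\cdot y^{-\Theta}$ satisfies
\[
g(\uw)=\ue\cdot U(x_g)\,g(y)^{-\Theta}=\uw\cdot\chi(g)^{\Theta}\qquad(g\in G_{K'}).
\]
In particular the open subgroup $G_{K'}$ acts continuously, and hence so does $G_K$. The matrices $\chi(g)^\Theta$ have entries in $K$, so \eqref{eq:sen} applies to $\uw$ over $K'$ and yields $\Theta_W(\uw)=\uw\,\Theta$. Since $y^{\Theta}$ commutes with $\Theta$, we also have $\Theta_W(\ue)=\ue\,\Theta$.
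\end{proof}

\begin{cor}\label{cor:HT}
For every Hodge--Tate crystal $\cN$, the representation $\cN(\Ainf)$ is nearly Hodge--Tate, and the map $\Gamma(\cN)\to\cN(\Ainf)^{G_K}$ is bijective.
\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{thm:sen} and Proposition~\ref{prop:strat}(2).

By Proposition~\ref{prop:strat}(3), $\Gamma(\cN)$ maps isomorphically onto the $K$-subspace $Z=\{\ue v:v\in K^d,\ \Theta v=0\}$ of $W^{G_K}$. By \eqref{eq:sen}, invariant vectors are killed by $\Theta_W$, and $\ker\Theta_W=Z\otimes_KC$ by Theorem~\ref{thm:sen}. Hence $W^{G_K}=(Z\otimes_KC)^{G_K}=Z\otimes_KC^{G_K}=Z$.
\end{proof}

\section{Representations attached to de Rham crystals}

\subsection{Crystals on the perfect site}
For a perfectoid Tate $K$-algebra $S$, write $\BB(S)$ for the value of $\BB$ on the perfect prism attached to $S^\circ$. We recall the following standard facts.
\begin{itemize}
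\item[(a)] The functor $(A,I)\mapsto A/I$ is an equivalence from perfect prisms over $\OK$ to perfectoid $\OK$-algebras \cite[Theorem 3.10]{BS22}.
\item[(b)] If $R$ is a perfectoid $\OK$-algebra, then $R[1/p]$ is a perfectoid Tate $K$-algebra, possibly zero. If $S$ is a perfectoid Tate $K$-algebra, then $S^\circ$ is a perfectoid ring. See \cite[Lemmas 3.20 and 3.21]{BMS18}, and \cite[\S2.1]{CS24} for the removal of $p$-torsion.
\item[(c)] Finite projective $\BB(S)$-modules satisfy v-descent on affinoid perfectoid spaces $\Spa(S,S^+)$ over $K$ \cite[Lemma 17.1.8 and Corollary 17.1.9]{SW20}.
\item[(d)] For a profinite set $Y$, one has $\BB(\Cont(Y,C))=\Cont(Y,\BdR)$, where $\Cont$ denotes continuous maps \cite[Corollary 6.6]{Sch13}.
\end{itemize}

\begin{prop}\label{prop:T}
The functor $T\colon\Vect(\psite,\BB)\to\Rep^{\mathrm{fp}}_{\BdR}(G_K)$ is an equivalence.
\end{prop}

\begin{proof}
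By (a) we may index crystals on $\psite$ by perfectoid $\OK$-algebras $R$. The natural map $R\to R[1/p]^\circ$ provided by (b) induces an isomorphism on $\BB$. Indeed, both rings are complete and torsion free with respect to a generator of $I$, and the map is the identity of $R[1/p]$ modulo $I$.

So a crystal on $\psite$ is the same as a family of finite projective $\BB(S)$-modules, indexed by perfectoid Tate $K$-algebras $S$ and compatible with base change. As $\BB(S)$ does not involve $S^+$, this is a section over $\Spd K$ of the stack in (c).

The v-cover $\Spd C\to\Spd K$ is a $G_K$-torsor, and its \v{C}ech nerve is given by the algebras $\Cont(G_K^n,C)$. By (c) and (d), sections over $\Spd K$ are equivalent to finite projective $\BdR$-modules with a descent datum over $\Cont(G_K^\bullet,\BdR)$. Such a module is free, and in a basis the descent datum is a continuous cocycle $G_K\to\GL_d(\BdR)$, that is, a continuous semilinear action. By construction the module is the value of the crystal at $\Ainf$, and $g$ acts through its action on $\Ainf$.
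\end{proof}

\subsection{Full faithfulness}
Let $\cN$ be a Hodge--Tate crystal. By an \emph{$\cN$-torsor} we mean a functor $\cP$ from prisms in $\site$ to nonempty sets, with a functorial simply transitive action of $\cN(A)$ on $\cP(A)$.

\begin{lemma}\label{lem:torsor}
For every $\cN$-torsor $\cP$, the map $\Gamma(\cP)\to\cP(\Ainf)^{G_K}$ is bijective.
\end{lemma}

\begin{proof}
Let $\cE(A)$ be the $\Bbar(A)$-module obtained from $\cN(A)$ by adjoining symbols $[x]$ for $x\in\cP(A)$, subject to the relations $[x+\nu]=[x]+\nu$ for $\nu\in\cN(A)$. This is functorial in $A$. Any $x\in\cP(A)$ gives an isomorphism
\[
\cN(A)\oplus\Bbar(A)\xrightarrow{\ \sim\ }\cE(A),\qquad(\nu,a)\mapsto\nu+a[x],
\]
whose inverse sends $[x']$ to $(x'-x,1)$. Given a map $A\to B$, use $x$ and its image in $\cP(B)$ to see that $\cE$ commutes with base change. So $\cE$ is a Hodge--Tate crystal.

Define $\ell\colon\cE\to\Bbar$ by $\ell(\cN)=0$ and $\ell([x])=1$. Then $x\mapsto[x]$ identifies $\cP$ with $\ell^{-1}(1)$. In the commutative square
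\[
\xymatrix{
\Gamma(\cE)\ar[r]\ar[d]_{\ell} & \cE(\Ainf)^{G_K}\ar[d]^{\ell}\\
\Gamma(\Bbar)\ar[r] & \Bbar(\Ainf)^{G_K}
}
\]
both horizontal maps are bijective by Corollary~\ref{cor:HT}. Taking fibres over $1$ proves the lemma.
\end{proof}

\begin{prop}\label{prop:dR}
For every de Rham crystal $\cM$ on $\site$, the map $\Gamma(\cM)\to\cM(\Ainf)^{G_K}$ is bijective.
\end{prop}

\begin{proof}
Both sides commute with inverse limits, so it suffices to treat the quotients $\cM_n$ of \S\ref{sec:graded}. We use induction on $n$, starting from $\cM_0=0$. Suppose that the bottom map in the square
\[
\xymatrix{
\Gamma(\cM_{n+1})\ar[r]\ar[d] & \cM_{n+1}(\Ainf)^{G_K}\ar[d]\\
\Gamma(\cM_n)\ar[r] & \cM_n(\Ainf)^{G_K}
}
\]
is bijective. For $s=(s_A)\in\Gamma(\cM_n)$, let $\cP_s(A)$ be the set of lifts of $s_A$ to $\cM_{n+1}(A)$. Then $\cP_s$ is a torsor under the Hodge--Tate crystal $\gr^n\cM$. The fibres of the vertical maps over $s$ and $s_{\Ainf}$ are $\Gamma(\cP_s)$ and $\cP_s(\Ainf)^{G_K}$. By Lemma~\ref{lem:torsor} the top map is bijective on every fibre, so it is bijective.
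\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functor $T$ is an equivalence by Proposition~\ref{prop:T}. For a de Rham crystal $\cM$, we have $\cM(\Ainf)\otimes_{\BdR}C=\gr^0\cM(\Ainf)$, which is nearly Hodge--Tate by Corollary~\ref{cor:HT}. So $T\circ V$ takes nearly de Rham values.

For de Rham crystals $\cM$ and $\cM'$, the modules $\mathcal H(A)=\Hom_{\BB(A)}(\cM(A),\cM'(A))$ form a de Rham crystal. Its global sections are the morphisms $\cM\to\cM'$, while $\mathcal H(\Ainf)^{G_K}$ consists of the equivariant $\BdR$-linear maps $\cM(\Ainf)\to\cM'(\Ainf)$. Proposition~\ref{prop:dR}, applied to $\mathcal H$, shows that $T\circ V$ is fully faithful. Since $T$ is an equivalence, $V$ is fully faithful as well.
\end{proof}

\end{document}
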